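\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RS}{\widehat{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title[Zero area via conformal welding]{Zero area of neutral quadratic postcritical sets via conformal welding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lim's theorem that a quadratic polynomial with a neutral fixed point has a postcritical set of zero area, whatever its rotation number. From one inequality of Dudko and Lyubich for Siegel disks of bounded type, we deduce by conformal welding that the postcritical set lies in a quasiconformal image of an explicit set built from roots of M\"obius maps. A direct computation shows that this set has zero area. No renormalization operator is used.
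\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{On the neutral postcritical set}

For $\theta\in\R/\Z$, the polynomial
\[
f_\theta(z)=e^{2\pi i\theta}z+z^2
\]
has a neutral fixed point at $0$ and a critical point at $c_\theta=-e^{2\pi i\theta}/2$. Write $P(f_\theta)=\overline{\{f_\theta^k(c_\theta):k\ge1\}}$ for its \emph{postcritical set}. Although the Julia set of $f_\theta$ may have positive area \cite{BC}, Lim recently proved the following \cite[Theorem A]{Lim}. Our purpose is to give a simpler proof.

\begin{thmx}[Zero area]\label{thm:A}
The set $P(f_\theta)$ is Lebesgue null for all $\theta\in\R/\Z$.
\end{thmx}

Before \cite{Lim}, this was known for three classes of irrationals $\theta=[0;a_1,a_2,\dots]$.
\begin{enumerate}
\item[(i)] \emph{Bounded type}, $\sup a_n<\infty$, by the surgery of Douady and Ghys \cite{D}.
\item[(ii)] \emph{Petersen--Zakeri type}, $\log a_n=O(\sqrt n)$, by David surgery \cite{PZ}.
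\item[(iii)] \emph{High type}, $\inf a_n\gg1$, by Cheraghi \cite{Ch13,Ch19}, using the renormalization of Inou and Shishikura.
\end{enumerate}

\subsection{The welding mechanism}

Lim's proof takes place in the compact space of sector renormalization towers, which Dudko and Lyubich construct in \cite{DL26} on top of their a priori bounds \cite{DL22}. It estimates the distortion of the renormalization changes of variables, uniformizes the fjords of pseudo-Siegel disks, and carries holes through the tower.

We replace all of this with one quasiconformal map to a model given by a formula. Apart from classical results, we use only the first theorem of \cite{DL22}, recalled as Theorem~\ref{thm:DL} below. It says, in effect, that on the boundary of a Siegel disk of bounded type, neighboring closest-return arcs have comparable harmonic measure from infinity.

Here is the model. Let $q_n$ be the denominators of the convergents of $\theta$, and set
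\begin{equation}\label{eq:iota}
s_n=\max\Big\{0,\,1-\frac{10\,q_n}{q_{n+1}}\Big\},\qquad
\iota_n(w)=w\Big(\frac{1-s_n^2}{1-s_nw^{q_n}}\Big)^{1/q_n}.
\end{equation}
We will see that $\Psi_n=\iota_1\circ\dots\circ\iota_{n-1}$ is univalent near the closed unit disk. The Jordan domain $Y_n=\Psi_n(\D)$ depends only on $a_1,\dots,a_n$.

\begin{thmx}[Quasiconformal model]\label{thm:B}
There is a universal integer $N$ with the following property. Suppose that $a_n=1$ for all $n>M$. Then some $K$-quasiconformal homeomorphism $\Phi$ of $\C$ maps $Y_M$ onto the Siegel disk of $f_\theta$, with $\Phi(0)=0$ and $\Phi(\Psi_M(1))=c_\theta$. The constant $K$ depends only on $a_1,\dots,a_N$.
\end{thmx}

\subsection{Outline of the proof}

In Section~\ref{sec:welding} we determine, up to bounded factors, how the welding homeomorphism of a Siegel disk distributes length from one scale to the next. In Section~\ref{sec:model} we check that the model obeys the same law, which gives Theorem~\ref{thm:B}. In Section~\ref{sec:area} we show that the curves $\partial Y_M$ accumulate on a null set. Theorem~\ref{thm:A} then follows from the compactness of $K$-quasiconformal maps.

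\subsection{Further discussion}

Several ingredients have a history. Section~\ref{sec:welding} adapts the real bounds of Herman and \'Swi\c{a}tek for critical circle maps and Yoccoz's lemma on almost parabolic maps. Lemma~\ref{lem:qs} is a version of Yoccoz's argument for quasisymmetric conjugacy; see \cite{dFdM} for these. The exterior dynamics of a Siegel disk was treated as a critical circle map in \cite{AL}, and uniform real bounds for it are obtained from \cite{DL22} in \cite{DLim}. We prove everything that we need from this theory.

Maps like $\iota_n$ appear in the toy model for hedgehogs of Buff and Ch\'eritat \cite{Bu} and in Cheraghi's arithmetic model \cite{Ch23}. Behind Lemma~\ref{lem:E} is the fact that the welding of a lemniscate is a root of a Blaschke product \cite{EKS}. The two cases in Section~\ref{sec:area} follow the dichotomy in \cite{Ch13,Lim}. Our contribution is the comparison in Theorem~\ref{thm:B} and the proof of Theorem~\ref{thm:A} through it. The paper \cite{Lim} also proves results on limiting renormalization towers, which we do not address.

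\section{The welding of a Siegel disk}\label{sec:welding}

After fixing notation, we state the scaling law for the welding homeomorphism as Proposition~\ref{prop:H}. The rest of the section proves it.

\subsection{Notation}

Write $e(x)=e^{2\pi ix}$ and $\|x\|=\dist(x,\Z)$. Unless we say otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal. For an irrational $\theta\in(0,1)$ with convergents $p_n/q_n=[0;a_1,\dots,a_n]$, put $\ell_n=|q_n\theta-p_n|$ and $\delta_n=q_n/q_{n+1}$. Recall that
\begin{equation}\label{eq:cf}
\frac1{2q_{n+1}}<\ell_n<\frac1{q_{n+1}},\qquad \ell_{n+2}<\frac{\ell_n}2,\qquad q_{n+2}\ge2q_n,\qquad \sum_{k\ge n}\frac1{q_k}\le\frac4{q_n}.
\end{equation}
For $n\ge2$, distinct points of
\[
C_n=\{\theta,2\theta,\dots,q_n\theta\}+\Z
\]
are at least $\ell_{n-1}$ apart. Since $|k\theta-kp_n/q_n|\le\ell_n$ for $1\le k\le q_n$, the set $C_n$ is within Hausdorff distance $\ell_n$ of $\frac1{q_n}\Z$.

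Let $F$ be an increasing homeomorphism of $\R$ with $F(x+1)=F(x)+1$. For an interval $J$, denote the length of $F(J)$ by $|J|_F$. Put $I_n(x)=[x-10\ell_n,\,x+10\ell_n]$.

\begin{definition}
We call $F$ \emph{balanced} if for all $n\ge n_0$ and $x\in\R$,
\begin{align}
|I_n(x)|_F&\asymp|I_n(y)|_F\quad\text{whenever }|x-y|\le20\ell_n,\tag{B1}\\
\frac{|I_n(x)|_F}{|I_{n-1}(x)|_F}&\asymp\Big(1+\frac{\|q_nx\|}{\delta_n}\Big)^{-2}.\tag{B2}
\end{align}
Here $n_0\ge6$ is a universal integer, to be fixed in Lemma~\ref{lem:critical}.
\end{definition}

The interval $I_n(x)$ contains $I_{n+4}(x)$ together with an adjacent translate of it. So if (B1) holds from level $n$ on, then for a universal $\lambda<1$,
\begin{equation}\label{eq:decay}
|I_m(x)|_F\lesssim\lambda^{m-n}|I_n(x)|_F\qquad\text{for all }m\ge n.
\end{equation}

\subsection{The welding homeomorphism}

For the rest of this section $\theta$ has bounded type, $f=f_\theta$ and $c=c_\theta$. By \cite{D}, the Siegel disk $Z$ of $f$ is a Jordan domain with $c\in\partial Z$. Let
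\[
\phi:\overline\D\to\overline Z,\qquad\psi:\RS\setminus\D\to\RS\setminus Z
\]
be the Riemann maps fixing $0$ and $\infty$ respectively, with $\phi(1)=\psi(1)=c$. Then $f(\phi(e(x)))=\phi(e(x+\theta))$. We identify intervals of length less than $1$ with arcs of $\partial Z$ through $\phi\circ e$. The \emph{welding homeomorphism} $H:\R\to\R$ is defined by
\[
\phi(e(x))=\psi(e(H(x))),\qquad H(0)=0.
\]
Thus $|J|_H$ is the harmonic measure of the arc $J$ seen from $\infty$.

\begin{theorem}[{Dudko--Lyubich \cite[Theorem 1.1]{DL22}}]\label{thm:DL}
Let $\theta$ have bounded type, and let $L,I,R$ be three consecutive arcs of $\partial Z$, each of length $\ell_n$. The family of curves in $\RS\setminus\overline Z$ that join $I$ to $\partial Z\setminus(L\cup I\cup R)$ has extremal length bounded below by a positive constant independent of $\theta$, $n$ and $I$.
\end{theorem}

\begin{proposition}\label{prop:H}
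The welding homeomorphism $H$ is balanced.
\end{proposition}

We will use the mirror image $Z'=2c-Z$. Since $f(2c-z)=f(z)$ and $f$ maps $\overline Z$ bijectively to itself, $f^{-1}(\overline Z)=\overline Z\cup\overline{Z'}$ and $\overline Z\cap\overline{Z'}=\{c\}$. Put
\[
\Omega=\RS\setminus\overline Z,\qquad\Omega'=f^{-1}(\Omega)\subset\Omega.
\]
The map $f:\Omega'\to\Omega$ is a double covering branched only at $\infty$. The map $\eta=\psi\circ e$ is a universal covering of $\Omega\setminus\{\infty\}$ by the lower half-plane.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:adjacent}
For $n\ge5$, two intervals of length at least $\ell_n$ that lie in a common interval of length $O(\ell_n)$ have comparable $H$-lengths. In particular, $H$ satisfies \textup{(B1)} and \eqref{eq:decay} for $n\ge5$.
\end{lemma}

\begin{proof}
The harmonic measure of an arc $J$ in $\Omega$ equals that of $f^{-1}(J)$ in $\Omega'$. By symmetry, half of it is carried by the arc $J-\theta$. As $\Omega'\subset\Omega$, this gives $|J-\theta|_H\ge\frac12|J|_H$. If $J$ is shorter than $\|\theta\|$, the two arcs are disjoint, and so $|J|_H\le\frac23$.

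This applies to $J=L\cup I\cup R$ in Theorem~\ref{thm:DL}, because $3\ell_5<\ell_1\le\|\theta\|$. The arcs of the unit circle that $\psi$ maps to $L,I,R,J$ are therefore comparable to their chords. By conformal invariance, Theorem~\ref{thm:DL} is then the cross-ratio bound
\[
|L|_H\,|R|_H\gtrsim|I|_H\,|J|_H .
\]
Hence $|L|_H\gtrsim|I|_H$ and $|R|_H\gtrsim|I|_H$. So any two adjacent intervals of length $\ell_n$ have comparable $H$-lengths, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $J$ be an open interval disjoint from $\{\theta,2\theta,\dots,j\theta\}+\Z$, where $j\ge1$. Then $H(x)\mapsto H(x-j\theta)$, $x\in J$, extends to a univalent map $g$ on $(\C\setminus\R)\cup H(J)$ that sends each half-plane into itself. Moreover $g'''\ge0$ on $H(J)$.
\end{lemma}

\begin{proof}
For the first claim, composition reduces us to $j=1$. Lift $\eta$ under $f$ to a universal covering $\eta_1$ of $\Omega'\setminus\{\infty\}$. Its deck group is $2\Z$. Write $\eta_1=\eta\circ g$, where $g$ is a self-map of the lower half-plane. Then $g(w+2)=g(w)+1$, so $g$ is injective. The arc $J$ avoids the critical value, so $g$ extends continuously to $H(J)$, and for suitable choices of the two lifts $g(H(x))=H(x-\theta)$ there. Now apply Schwarz reflection.

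For any $j$, the Nevanlinna representation gives $g'''(y)=\int6(t-y)^{-4}\,d\nu(t)$ with a positive measure $\nu$ on $\R\setminus H(J)$. This proves the second claim.
\end{proof}

\subsection{The estimate on the critical orbit}

Fix $n$ and write
\[
\rho(x)=|I_n(x)|_H\,/\,|I_{n-1}(x)|_H\le1 .
\]

\begin{lemma}\label{lem:critical}
If $n_0$ is large enough and $n\ge n_0$, then $\rho\asymp1$ on $C_n$.
\end{lemma}

\begin{proof}
We show first that all values of $\rho$ on $C_n$ are comparable to $\rho(0)$, and then that the critical point forces $\rho(\theta)\lesssim\rho(0)^2$. Together these give $\rho(0)\asymp1$.

\smallskip\noindent\emph{Step 1.}
Let $\ell=\ell_{n-1}$, $J_k^+=k\theta+(-\ell,2\ell)$ and $J_k^-=k\theta+(-2\ell,\ell)$. Suppose that, for one choice of sign, $J_i^\pm$ avoids $\theta+\Z$ whenever $k'<i\le k$. Then Lemma~\ref{lem:pullback} applies to $J_k^\pm$ with $j=k-k'$. The three thirds of $J_k^\pm$ have comparable $H$-lengths, so by Koebe's theorem $g$ has bounded distortion on the $H$-image of the middle third. That third has length $\ell_{n-1}$ and contains an interval of length $\ell_n$ ending at $k\theta$. By Lemma~\ref{lem:adjacent}, $\rho(k\theta)\asymp\rho(k'\theta)$.

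The points of $C_n$ are at least $\ell$ apart. Hence $J_i^+$ avoids $\theta+\Z$ for all $2\le i\le q_n$ with at most one exception, and for the exceptional index $J_i^-$ avoids it. At most three applications of the previous paragraph now give $\rho(k\theta)\asymp\rho(\theta)$ for $1\le k\le q_n$. Finally $\rho(q_n\theta)\asymp\rho(0)$, because $\|q_n\theta\|=\ell_n$.

\smallskip\noindent\emph{Step 2.}
Let $r=\max|H(\pm\ell_n)|$ and $R=\min|H(\pm\ell_{n-1})|$, so that $r/R\asymp\rho(0)$. We may assume $r<R$. For $r<t<R$, the map $\eta$ sends the lower semicircle $|w|=t$ to a crosscut of $\Omega$. It separates $c$ from $\infty$ and joins the two arcs $A_\pm=\pm[\ell_n,\ell_{n-1}]$ of $\partial Z$. These crosscuts are disjoint, and their family has extremal length $\pi/\log(R/r)$.

Every such crosscut meets $\overline{Z'}$. Otherwise it would separate the connected set $\overline{Z'}\setminus\{c\}$ from $\infty$, and the harmonic measure of $\partial Z'$ in $\Omega'$ would be $O(R)$. But that measure is $\frac12$ by symmetry, while $R\lesssim\lambda^n$ by \eqref{eq:decay}. We choose $n_0$ so that this is a contradiction.

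So each crosscut begins with a path in $\Omega'$ from $A_-$ to $\partial Z'$ and ends with one from $\partial Z'$ to $A_+$. The two kinds of paths fill disjoint open sets. If $\Lambda_\pm$ is the extremal distance in $\Omega'$ between $A_\pm$ and $\partial Z'$, the series law gives
\[
\frac{\pi}{\log(R/r)}\ge\Lambda_-+\Lambda_+ .
\]
A square root of $\psi^{-1}\circ f$ maps $\Omega'$ conformally onto $\RS\setminus\overline\D$, and turns $\partial Z$ and $\partial Z'$ into two half-circles. It turns $A_\pm$ into an arc of length $\lesssim|I_{n-1}(\theta)|_H$ at distance $\asymp|I_n(\theta)|_H$ from the second half-circle. In a half-plane, the reciprocal of the extremal distance between $(-\infty,0]$ and $[1,T]$ is at most $\frac1\pi\log T+O(1)$. Hence
\[
\frac1{\Lambda_\pm}\le\frac1\pi\log\frac1{\rho(\theta)}+O(1).
\]
The two inequalities give $2\log(R/r)\le\log(1/\rho(\theta))+O(1)$, that is, $\rho(\theta)\lesssim\rho(0)^2$.
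\end{proof}

\subsection{The estimate between critical values}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Only (B2) remains. Let $(\alpha,\beta)$ be a component of $\R\setminus C_n$. Its length lies between $\ell_{n-1}$ and $4\ell_{n-1}$. For $x\in[\alpha,\beta]$ put
\[
j(x)=1+\dist(x,\{\alpha,\beta\})/\ell_n .
\]
Since $C_n$ is within $\ell_n$ of $\frac1{q_n}\Z$, we have $j(x)\asymp1+\|q_nx\|/\delta_n$. So we must prove $\rho(x)\asymp j(x)^{-2}$. By Lemmas~\ref{lem:adjacent} and~\ref{lem:critical}, this holds wherever $j(x)=O(1)$. We may therefore assume $x\in J=[\alpha+\ell_n,\beta-\ell_n]$.

Rescale the target of $H$ so that $H([\alpha,\beta])$ has length $1$. Lemma~\ref{lem:pullback} applies on $(\alpha,\beta)$ with $j=q_n$. After a translation it gives the map $g(H(x))=H(x\mp\ell_n)$. We take the sign to be minus; the other case is its mirror image. The function $\xi(y)=y-g(y)$ satisfies
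\[
\xi'''\le0\qquad\text{and}\qquad\xi(H(x))\asymp\rho(x).
\]
By Lemma~\ref{lem:critical}, $\xi\asymp1$ at both ends of $H(J)$, and $H(J)$ is at distance $\asymp1$ from $H(\alpha)$ and $H(\beta)$. The real image of $g$ has length $O(1)$, so Koebe's theorem gives $|\xi'|\lesssim1$ on $H(J)$.

Let $\varepsilon^2=\xi(y_*)$, with $\varepsilon>0$, be the minimum of $\xi$ on $H(J)$. If $\varepsilon\gtrsim1$, then $\beta-\alpha=O(\ell_n)$ and we are done. So assume that $\varepsilon^2$ is less than half of each end value. Then $y_*$ is at distance $\asymp1$ from both ends, and $\xi'(y_*)=0$. The function
\[
\frac{\xi(y)-\varepsilon^2}{(y-y_*)^2}=\int_0^1(1-t)\,\xi''\big(y_*+t(y-y_*)\big)\,dt
\]
is nonincreasing in $y$ and is $\asymp1$ at both ends of $H(J)$. Therefore
\[
\xi(y)\asymp\varepsilon^2+(y-y_*)^2\qquad\text{on }H(J).
\]
By Lemma~\ref{lem:adjacent}, the integral of $1/\xi$ over the $H$-image of any subinterval of $J$ of length $\ell_n$ is $\asymp1$. With $y=H(x)$, and the minimum taken over the two intervals $S$ into which $y$ divides $H(J)$, we conclude that
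\[
j(x)\asymp1+\min_S\int_S\frac{dt}{\varepsilon^2+(t-y_*)^2}\asymp\frac1{\varepsilon+|y-y_*|}\asymp\xi(y)^{-1/2}\asymp\rho(x)^{-1/2}.\qedhere
\]
\end{proof}

\section{The model}\label{sec:model}

In this section we attach to $Y_M$ an explicit circle map $B$. We show that $B$ is balanced and that it welds $Y_M$ up to a $2$-quasiconformal map. Theorem~\ref{thm:B} follows by comparing $B$ with $H$.

\subsection{The building blocks}\label{ss:blocks}

Let $\theta$ be any irrational. For $n\ge1$ put
\[
\Delta_n=\{|w|^{q_n}<4\},\qquad V_n=\{\tfrac14<|w|^{q_n}<4\},\qquad
b_n(w)=w\Big(\frac{1-s_nw^{-q_n}}{1-s_nw^{q_n}}\Big)^{1/q_n}.
\]
All roots are principal. When $n$ is fixed we write $q,s,\delta$ for $q_n,s_n,\delta_n$. In the variable $u=w^q$, the maps $b_n$ and $\iota_n$ become the M\"obius maps
\[
\mu(u)=\frac{u-s}{1-su}\qquad\text{and}\qquad\mu(u)+s=\frac{(1-s^2)u}{1-su},
\]
and $\Delta_{n+1}$ becomes $\{|u|<4^\delta\}$. If $s=0$, both maps are the identity. If $s>0$, then $\delta<\frac1{10}$ and $4^\delta\le1+\frac32\delta$, so $s4^\delta<1$ and
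\begin{equation}\label{eq:mu}
|\mu(u)|\le\frac{4^\delta-s}{1-s4^\delta}\le\frac{11.5\,\delta}{8.5\,\delta}<2\qquad\text{for }|u|\le4^\delta .
\end{equation}
Both $b_n$ and $\iota_n$ commute with the rotation of order $q$, so their injectivity in $u$ implies injectivity in $w$. Also, $b_n$ commutes with reflection in the unit circle. Thus in all cases
\[
\iota_n:\Delta_{n+1}\to\Delta_n\qquad\text{and}\qquad b_n:V_{n+1}\to V_n
\]
are univalent, up to the boundary. Hence $\Psi_n=\iota_1\circ\dots\circ\iota_{n-1}$ is univalent on $\Delta_n$, and $B_n=b_1\circ\dots\circ b_{n-1}$ is univalent on $V_n$.

For the rest of this section, assume that $a_n=1$ for $n>M$. Then $\delta_n\ge\frac12$ and $s_n=0$ for $n\ge M$, so on the unit circle $B_n$ stabilizes at $B=B_M$. We use the same letters $b_n,B_n,B$ for the lifts under $e$ that fix $0$.

\subsection{The welding of the model}

\begin{lemma}\label{lem:B}
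The map $B$ is balanced.
\end{lemma}

\begin{proof}
The lift $b_k$ fixes every point of $\frac1{q_k}\Z$, so it moves real points by at most $1/q_k$. Hence $B=B_{n+1}\circ T$, where $T=b_{n+1}\circ b_{n+2}\circ\cdots$ moves points by at most $4/q_{n+1}<8\ell_n$. The lift $B_{n+1}$ is univalent on a strip of width $\asymp\ell_n$ about $\R$. By Koebe's theorem, $B_{n+1}'$ varies by a bounded factor over distances $O(\ell_n)$, and
\[
|I_n(x)|_B\asymp\ell_nB_{n+1}'(x).
\]
This gives (B1). In the same way, $B_{n+1}'(x)=B_n'(b_n(x))\,b_n'(x)\asymp B_n'(x)\,b_n'(x)$. Since $1-s\asymp\delta\asymp\ell_n/\ell_{n-1}$,
\[
\frac{|I_n(x)|_B}{|I_{n-1}(x)|_B}\asymp\delta\,b_n'(x)=\frac{\delta(1-s^2)}{|1-s\,e(qx)|^2}\asymp\frac{\delta^2}{(\delta+\|qx\|)^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:E}
There is a $2$-quasiconformal homeomorphism $E:\C\setminus\D\to\C\setminus Y_M$ such that $E\circ B=\Psi_M$ on the unit circle.
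\end{lemma}

\begin{proof}
For $n=M,M-1,\dots,1$ we construct a $2$-quasiconformal embedding $E_n$ of $\C\setminus\D$ that is the identity outside $\Delta_n$ and satisfies
\[
E_n\circ b_n\circ\dots\circ b_{M-1}=\iota_n\circ\dots\circ\iota_{M-1}\qquad\text{on }\partial\D .
\]
Then $E=E_1$ is the required map. Start with $E_M=\mathrm{id}$, and take $E_n=E_{n+1}$ if $s_n=0$.

Suppose $s=s_n>0$. Let $\tau$ be the continuous function that is $1$ on $[0,2]$, linear on $[2,4]$ and $0$ on $[4,\infty)$. The map $u\mapsto u+s\tau(|u|)$ differs from the identity by a real $\frac12$-Lipschitz function, so it is a $2$-quasiconformal homeomorphism. Its lift
\[
\chi(w)=w\big(1+s\,\tau(|w|^q)\,w^{-q}\big)^{1/q},\qquad|w|\ge1,
\]
is a $2$-quasiconformal embedding, equal to the identity outside $\Delta_n$. On the annulus $A=\overline{\Delta_{n+1}}\setminus\D$ we have $\chi\circ b_n=\iota_n$. Indeed, the $q$-th powers agree by \eqref{eq:mu}, and the values at $1$ agree. Define
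\[
E_n=\iota_n\circ E_{n+1}\circ b_n^{-1}\ \text{ on }b_n(A),\qquad E_n=\chi\ \text{ on the rest of }\C\setminus\D .
\]
The two formulas agree on the analytic curve $b_n(\partial\Delta_{n+1})$, and their images lie on opposite sides of $\iota_n(\partial\Delta_{n+1})$. So $E_n$ is an embedding. It is $2$-quasiconformal because $\iota_n$ and $b_n$ are conformal.
\end{proof}

\subsection{Comparison with the Siegel disk}

\begin{lemma}\label{lem:qs}
The map $H\circ B^{-1}$ is quasisymmetric, with a constant that depends only on $q_{n_0+1}$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $q_{n_0+1}$. Put $D_n(x)=|I_n(x)|_H/|I_n(x)|_B$. Both maps are balanced, so for $n\ge n_0$,
\[
D_n(x)\asymp D_{n-1}(x),\qquad D_n(x)\asymp D_n(y)\ \text{ if }|x-y|\le20\ell_n .
\]
The \emph{level} of an interval $J$ of length $|J|\le1$ is the least $n\ge n_0$ with $20\ell_n\le|J|$. For this $n$, all values of $D_n$ on $J$ are comparable. If $n>n_0$, this follows by passing to $D_{n-1}$, as $|J|<20\ell_{n-1}$. If $n=n_0$, apply the second relation at most $q_{n_0+1}$ times. Covering $J$ by intervals $I_n(y)\subset J$ with overlap at most two, we get
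\[
|J|_H/|J|_B\asymp D_n(x)\qquad\text{for all }x\in J .
\]

Now let $J,J'$ be adjacent at $x$, with $|J|_B=|J'|_B\le1$ and with levels $n\le m$. If $m>n$, then (B1) and \eqref{eq:decay} give
\[
|I_n(x)|_B\lesssim|J|_B=|J'|_B\lesssim|I_{m-1}(x)|_B\lesssim\lambda^{m-n}|I_n(x)|_B .
\]
So $m-n=O(1)$. Hence $D_m(x)\asymp D_n(x)$, and $|J|_H\asymp|J'|_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $N=n_0+1$. The Beurling--Ahlfors extension of $H\circ B^{-1}$ to the lower half-plane commutes with the unit translation. It descends under $e$ to a quasiconformal homeomorphism $\Theta$ of $\C\setminus\D$, whose dilatation is bounded in terms of $q_N$. Define
\[
\Phi=\phi\circ\Psi_M^{-1}\ \text{ on }\overline{Y_M},\qquad\Phi=\psi\circ\Theta\circ E^{-1}\ \text{ on }\C\setminus Y_M .
\]
At the boundary point $\Psi_M(e(x))$, the two formulas give $\phi(e(x))$ and $\psi(e(H(x)))$, which are equal. So $\Phi$ is a homeomorphism. Since $\partial Y_M$ is an analytic curve, $\Phi$ is quasiconformal, with dilatation at most twice that of $\Theta$.
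\end{proof}

\section{Zero area}\label{sec:area}

Now let $\theta$ be an arbitrary irrational. Consider the compact set
\[
X=\bigcap_{m\ge1}\overline{\bigcup_{M\ge m}\partial Y_M}.
\]
We show that it is null, and then that a quasiconformal image of it contains $P(f_\theta)$.

\subsection{Holes in the model}

Say that $X$ is \emph{porous} at $z$ if, for some sequence $r\to0$, there is a disk in $\C\setminus X$ of radius $\asymp r$ at distance $O(r)$ from $z$. Such a point is not a Lebesgue density point of $X$.

\begin{proposition}\label{prop:X}
The set $X$ is porous at every $z\in X\setminus\{0\}$. Hence it has zero area.
\end{proposition}

\begin{proof}
The domains $U_n=\Psi_n(\Delta_n)$ are bounded and decrease with $n$. We first check that
\begin{equation}\label{eq:trap}
U_{n+2}\subset\Psi_n(Q_n),\qquad\text{where }Q_n=\{w:\ |w^{q_n}|\le3,\ \real w^{q_n}\ge-30\delta_n\}.
\end{equation}
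If $s_n>0$, then in the variable $u$ the set $\iota_n(\Delta_{n+1})$ is a round disk symmetric about $\R$. It lies in $\{|u|<3\}$ by \eqref{eq:mu}, and its leftmost point is $-(1-s^2)4^\delta/(1+s4^\delta)\ge-30\delta$. If $s_n=0$, then $30\delta_n\ge3$, and we only need $|w|^{q_n}\le3$ on $\iota_{n+1}(\Delta_{n+2})$. This follows from the previous case if $s_{n+1}>0$, and from $q_{n+2}\ge2q_n$ if $s_{n+1}=0$.

As $\partial Y_M\subset U_M$, it follows from \eqref{eq:trap} that $X\subset\Psi_n(Q_n)$ for all $n$. Fix $z\in X\setminus\{0\}$, and for $n\ge3$ put
\[
z_n=\Psi_n^{-1}(z),\qquad u_n=z_n^{q_n},\qquad r_n=|z_n\Psi_n'(z_n)|/q_n .
\]
Then $z_n=\iota_n(z_{n+1})$ and $0<|u_n|\le3$. The map
\[
G_n(\zeta)=\Psi_n\big(z_ne^{\zeta/q_n}\big)
\]
is univalent on the half-strip $\{|\imag\zeta|<3\pi,\ |u_ne^\zeta|<4\}$, with $G_n(0)=z$ and $|G_n'(0)|=r_n$. Call a \emph{hole of level $n$} a disk in this half-strip whose image under $G_n$ misses $X$, and which has radius $\asymp1$, distance $O(1)$ from $0$, and distance $\gtrsim1$ from the boundary. By Koebe's theorem, its image contains a disk of radius $\asymp r_n$ at distance $O(r_n)$ from $z$. So it suffices to find holes along a sequence of levels with $r_n\to0$.

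\smallskip\noindent\emph{Case 1: $|z_{n+1}|^{q_n}\ge\frac1{10}$ for infinitely many $n$.}
For such $n$, formula \eqref{eq:iota} gives $|u_n|\ge(1-s_n)/20\ge\delta_n/20$. Put $t=\min\{\frac72,1000|u_n|\}\asymp|u_n|$. The disk $\{|u+t|<t/10\}$ lies in $\{|u|<3.9\}$, and on it either $|u|>3$ or $\real u<-30\delta_n$. A branch of $\zeta=\log(u/u_n)$ therefore provides a hole of level $n$, whose image lies in
\[
\Psi_n(\Delta_n\setminus Q_n)\subset U_n\setminus U_{n+2}.
\]
The area of $U_n\setminus U_{n+2}$ tends to $0$, so $r_n\to0$ along these levels.

\smallskip\noindent\emph{Case 2: $|z_{n+1}|^{q_n}<\frac1{10}$ for all $n\ge n_1$.}
For $k\ge n_1$ and $0<|w|\le|z_{k+1}|$, formula \eqref{eq:iota} gives
\[
\frac{|\iota_k(w)|}{|w|}\ge\Big(\frac9{11}\Big)^{1/q_k}\frac{|z_k|}{|z_{k+1}|}\ge e^{-1/q_k}\frac{|z_k|}{|z_{k+1}|}.
\]
So for $0<t\le1$, the image of $\{|w|<t|z_{k+1}|\}$ under $\iota_k$ contains $\{|w|<te^{-1/q_k}|z_k|\}$. Let $M>n\ge n_1$. Starting from $\{|w|<|z_M|\}\subset\D$ and using \eqref{eq:cf}, we obtain
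\[
Y_M\supset\Psi_n\big(\{|w|<e^{-4/q_n}|z_n|\}\big).
\]
The open set on the right does not depend on $M$, so it misses $X$. Thus $\{|\zeta+5|<1\}$ is a hole of every large level. Finally, $w\iota_n'(w)/\iota_n(w)=1/(1-s_nw^{q_n})$, so
\[
\frac{r_{n+1}}{r_n}=\frac{\delta_n}{|1-s_nz_{n+1}^{q_n}|}\le\frac{10}9\,\delta_n .
\]
Since $\delta_n\delta_{n+1}\le\frac12$, this gives $r_n\to0$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\theta$ is rational, the critical orbit tends to $0$ and $P(f_\theta)$ is countable. Let $\theta=[0;a_1,a_2,\dots]$ be irrational, and put $\theta_M=[0;a_1,\dots,a_M,1,1,\dots]$. The numbers $\theta$ and $\theta_M$ have the same $\Psi_M$ and $Y_M$. For $M\ge N$, Theorem~\ref{thm:B} gives a $K$-quasiconformal map $\Phi_M$, with $K$ independent of $M$, such that $\Phi_M(\partial Y_M)$ contains the critical orbit of $f_{\theta_M}$.

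We have $1\le\Psi_M(1)<4$, since $\iota_n(t)\ge t$ for real $t\ge1$ in $\Delta_{n+1}$. Also $\Phi_M(0)=0$ and $|\Phi_M(\Psi_M(1))|=\frac12$. So along a subsequence, $\Phi_M$ and $\Phi_M^{-1}$ converge locally uniformly to a quasiconformal homeomorphism $\Phi$ of $\C$ and its inverse. For each $k\ge1$, along this subsequence,
\[
\Phi^{-1}\big(f_\theta^k(c_\theta)\big)=\lim_M\Phi_M^{-1}\big(f_{\theta_M}^k(c_{\theta_M})\big)\in X .
\]
As $X$ is closed, $P(f_\theta)\subset\Phi(X)$. Quasiconformal maps preserve null sets, so Proposition~\ref{prop:X} completes the proof.
\end{proof}

\end{document}
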